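\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title[Nowhere dense periodic points]{A mixing torus homeomorphism with two-dimensional rotation set and nowhere dense periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{theorintro}{Theorem}
\newtheorem{corintro}[theorintro]{Corollary}

\newcommand{\NC}{\mathcal{NC}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{\;|\;}

\begin{document}
\begin{abstract}
We blow up the orbit of a curve to show that a transitive torus homeomorphism whose rotation set has nonempty interior need not have dense periodic points, even if it preserves area. This answers two questions of Garc\'ia-Sassi and Tal.
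\end{abstract}

\maketitle

\section{Introduction}
A homeomorphism of the torus which is isotopic to the identity has a rotation set, a compact convex subset of the plane introduced by Misiurewicz and Ziemian \cite{mz}. When this set has nonempty interior, the homeomorphism has much in common with a pseudo-Anosov map. It has infinitely many periodic orbits, by a theorem of Franks \cite{franks}, and positive entropy, by a theorem of Llibre and MacKay \cite{lm}. In fact it is isotopic to a pseudo-Anosov map relative to a finite invariant set, and it acts hyperbolically on the fine curve graph \cite{lm,bhmmw}.

The periodic points of a pseudo-Anosov map are dense. One can destroy this property by inserting wandering or periodic disks, but the resulting map is not transitive. Koropecki and Tal \cite{kt} showed that for a nonwandering homeomorphism whose rotation set has nonempty interior, the torus splits into a union of periodic disks and a chaotic part, the set of \emph{essential} points. For a transitive one, every point is essential and the map is topologically mixing (Addas-Zanata \cite{az} in class \(C^{1+\alpha}\), Garc\'ia-Sassi and Tal \cite{gt} in general). Garc\'ia-Sassi and Tal also proved that any homeomorphism whose rotation set has nonempty interior has a monotone factor with the same rotation set and dense periodic points; see \cite{gt2} for other surfaces. They ask whether the periodic points of the homeomorphism itself are dense when it is transitive, which they describe as the first motivation for their work. They also ask whether, in the nonwandering case, the periodic points are dense in the set of essential points \cite[Section 1.5, Questions (5) and (4)]{gt}.

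We show that the answer to both questions is no, even for conservative maps.

\begin{theorintro}\label{thm:torus}
There is a homeomorphism \(f\) of the torus, isotopic to the identity and with rotation set of nonempty interior, which is area-preserving, ergodic and topologically mixing, and such that the closure of its set of periodic points is nowhere dense and has area zero.
\end{theorintro}

Our construction produces only homeomorphisms, and it does not settle the same questions for diffeomorphisms. On the other hand, it applies to every pseudo-Anosov map.

\begin{theorintro}\label{thm:general}
Let \(g\) be a homeomorphism of a closed surface \(\Sigma\) which is pseudo-Anosov relative to a finite set. Then there are a homeomorphism \(f\) of \(\Sigma\) and a continuous surjection \(h:\Sigma\to\Sigma\), homotopic to the identity and whose fibers are points or arcs, such that \(hf=gh\) and:
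\begin{itemize}
\item \(f\) is area-preserving, ergodic and topologically mixing;
\item there is an open dense invariant set of full area which contains no periodic point of \(f\).
\end{itemize}
\end{theorintro}

The invariant open set is a surface of infinite type, and we obtain a big mapping class which looks pseudo-Anosov but forces no periodic point.

\begin{corintro}\label{cor:big}
In every positive finite genus there is an infinite-type surface \(S\) with a homeomorphism which has no periodic point, is topologically mixing, preserves a finite area, and acts hyperbolically on the nonseparating curve graph \(\NC(S)\).
\end{corintro}

The strategy resembles the construction of a parabolic big mapping class by Fanoni and Hensel \cite{fh}. They start from a Denjoy blow-up, change the dynamics inside the resulting strips while keeping control of the rotation set, and then pass to an invariant subsurface of infinite type. We replace the orbit of a point under a rotation with the orbit of a closed curve under a pseudo-Anosov map. If the curve avoids the periodic points, so do the strips. The difficulty is that the iterates of the curve cross each other, and blowing up a crossing creates a wandering square. We therefore bend the curve so that its iterates run together for a while wherever they cross, and along these common arcs we slide the strips through each other.

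Blow-ups without wandering domains go back to Rees \cite{rees}. Our curve is a one-dimensional counterpart of the dynamically coherent Cantor sets which B\'eguin, Crovisier and Le Roux use in their version of her technique \cite{bcl}. Recognizing the new surface as an inverse limit is an idea of Barge and Martin \cite{bm}, and the invariant measure comes from periodic orbits which shadow one another, as in the work of Gorodetski, Ilyashenko, Kleptsyn and Nalsky \cite{gikn}.

\section{Preliminaries and notation}
Surfaces are connected and orientable, and their homeomorphisms preserve orientation. A \emph{continuum} is a nonempty compact connected set. A homeomorphism \(f\) is \emph{topologically mixing} if for all nonempty open sets \(V\) and \(V'\) we have \(f^n(V)\cap V'\neq\emptyset\) for every large \(n\).

The vertices of \(\NC(S)\) are the isotopy classes of nonseparating simple closed curves in \(S\). Two classes are adjacent if they have disjoint representatives or, in genus one, representatives meeting at most once. An isometry \(f\) of a graph is \emph{hyperbolic} if \(d(v,f^n(v))\) grows linearly in \(n\).

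\subsection{Pseudo-Anosov homeomorphisms}
A homeomorphism \(g\) of a closed surface \(\Sigma\) is \emph{pseudo-Anosov relative to a finite set} if there are a finite invariant set \(P\), a number \(\lambda>1\) and a half-translation structure on \(\Sigma\), with singularities in \(P\), in whose charts \(g\) has the form
\[(u,s)\mapsto\pm(\lambda u,\lambda^{-1}s)+\text{constant}.\]
Cone angles \(\pi\) are allowed, and linear Anosov maps of the torus are included. We call these charts of \(\Sigma\ssm P\) \emph{flat}; their transition maps are \(z\mapsto\pm z+\text{constant}\). A \emph{flat rectangle} is a closed rectangle with horizontal and vertical sides, embedded in \(\Sigma\ssm P\).

We use the following standard facts (see \cite{flp}). The periodic points of \(g\) are dense, and there are finitely many of each period. Every infinite horizontal or vertical half-leaf is dense, and any given nonempty open set meets all sufficiently long horizontal segments. We also need a theorem of Masur \cite{masur}: for a dense set of slopes, \(\Sigma\ssm P\) contains a simple closed straight line of that slope.

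We say that \(q\geq1\) is a \emph{positive period} of \(p\in\Sigma\ssm P\) if \(g^q\) fixes \(p\) and is given by \((u,s)\mapsto(\lambda^qu,\lambda^{-q}s)\) in a flat chart centered at \(p\). We need the following form of the closing lemma.

\begin{lem}\label{lem:closing}
Let \(q\) be a positive period of \(p\), let \(V\) be a flat rectangle containing \(p\) in its interior, and let \(W\) be a nonempty open set. For every large \(m\), and every \(r\) which is large in terms of \(m\), there is a point \(p'\) such that:
\begin{enumerate}
\item \(q'=(r+2m)q\) is the least period of \(p'\), and is a positive period;
\item the points \(g^{jq}(p')\), for \(0\leq j\leq r\), lie in the interior of \(V\), and in a flat chart on \(V\) both their coordinates strictly decrease with \(j\);
\item \(g^{(r+m)q}(p')\in W\).
\end{enumerate}
\end{lem}

\begin{proof}
Shrink \(V\) and \(W\) so that \(g^i(V)\cap W=\emptyset\) for \(0\leq i\leq q\), and set \(\Lambda=\lambda^q\). Pass to a component of the branched double cover on which the foliations are oriented. There \(g^q\) has a lift \(G\) which fixes a lift of \(p\) and has derivative \(\operatorname{diag}(\Lambda,\Lambda^{-1})\) in all translation charts. Center a chart at this fixed point. The half-leaves starting along \(\{u<0,s=0\}\) and \(\{u=0,s>0\}\) are \(G\)-invariant, hence infinite and dense, so they meet at a point \(w\) lying over \(W\).

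For large \(m\) we have \(G^{-m}(w)=(-u_0,0)\) and \(G^m(w)=(0,s_0)\), with \(u_0,s_0>0\) as small as we like. Near \((-u_0,0)\),
\[G^{2m}(u,s)=\bigl(\Lambda^{2m}(u+u_0),\,s_0+\Lambda^{-2m}s\bigr).\]
So for large \(r\) the point \((1-\Lambda^{-r-2m})^{-1}(-\Lambda^{-r}u_0,s_0)\) is fixed by \(G^{r+2m}\). Its projection \(p'\) satisfies (2) and (3) and has positive period \(q'\). The orbit of \(p'\) visits \(W\), but not at the times \(0,\dots,rq\). Its least period therefore exceeds \(rq\geq q'/2\), and so equals \(q'\).
\end{proof}

\subsection{Rotation sets}
Let \(f\) be a homeomorphism of \(\R^2/\Z^2\) isotopic to the identity, with a lift \(\tilde f\) to \(\R^2\). Its \emph{rotation set} consists of the limits of sequences \((\tilde f^{n_i}(z_i)-z_i)/n_i\) with \(n_i\to\infty\), and is well defined up to integer translation. If \(hf=gh\) with \(h\) homotopic to the identity, then \(f\) and \(g\) have the same rotation set, because a lift of \(h\) moves points a bounded distance.

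By \cite[Theorem 1.3]{bhmmw}, the rotation set has nonempty interior if and only if \(f\) is isotopic, relative to some finite invariant set, to a pseudo-Anosov map, and if and only if \(f\) acts hyperbolically on the fine curve graph.

\subsection{Collapsing arcs}
We will use three classical results. The first is due to Moore, Roberts--Steenrod and Youngs; see \cite[Section 25]{daverman}.

\begin{thm}\label{thm:moore}
Let \(h\) be a continuous surjection from a closed surface to a Hausdorff space, whose fibers are points or arcs. Then the target is homeomorphic to the surface, and \(h\) is a uniform limit of homeomorphisms.
\end{thm}

\begin{thm}[Brown \cite{brown}]\label{thm:brown}
If in an inverse sequence of compact metric spaces every bonding map is a uniform limit of homeomorphisms, then the inverse limit is homeomorphic to each of the spaces.
\end{thm}

\begin{thm}[Oxtoby--Ulam \cite{ou}]\label{thm:ou}
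A Borel probability measure on a closed surface with full support and no atoms is sent to the normalized area by a homeomorphism isotopic to the identity.
\end{thm}

\section{Proof of Theorems \ref{thm:torus} and \ref{thm:general}}\label{sec:blowup}
Fix \(g:\Sigma\to\Sigma\) as in Theorem \ref{thm:general}. We first describe the curve that we will blow up.

An arc or a simple closed curve in \(\Sigma\ssm P\) is \emph{increasing} if, in flat charts, it is locally the graph of a continuous strictly increasing function. This property is preserved by \(g^{\pm1}\). In the \emph{rotated coordinates} \(x=u+s\), \(y=s-u\), an increasing curve is locally the graph \(y=\varphi(x)\) of a \(1\)-Lipschitz function.

Let \(L\) be the line bundle over \(\Sigma\ssm P\) spanned by \(\partial_y\). Each flat chart identifies its fibers with \(\R\), and a change of chart acts by a sign. We let \(g\) act on \(L\) by the isometries \(g_*:L_z\to L_{g(z)}\) given by the sign in the local formula for \(g\). A nonzero vector of \(L\) based on an increasing curve points to one of its two sides, and \(g_*\) agrees with the action of \(g\) on sides.

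Let \(\gamma\) be an increasing simple closed curve. Its \emph{band} is the open annulus
\[A=\{t\in L_z\st z\in\gamma,\ |t|<1\},\]
and its \emph{strands} are the curves \(\gamma^k=g^{-k}(\gamma)\), for \(k\in\Z\). An \emph{offset} is a continuous section \(b\) of \(L\) along \(\gamma\). It induces sections \(b^k=g_*^{-k}b\) along the strands. We think of \(b^k\) as the position of the center of the band which will replace \(\gamma^k\).

Suppose that \(z\in\gamma^k\cap\gamma^l\), and write the two strands near \(z\) as graphs of functions \(\varphi_k\) and \(\varphi_l\) in rotated coordinates. We say that they are \emph{sorted} at \(z\) if the following holds, also with \(k\) and \(l\) exchanged:
\[\text{if \(\varphi_l>\varphi_k\) at points arbitrarily close to \(x(z)\), then \(b^l(z)\geq b^k(z)+2\).}\]
This does not depend on the chart, and it holds trivially if the strands coincide near \(z\).

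\begin{prop}\label{prop:curve}
There are an increasing simple closed curve \(\gamma\) containing no periodic point of \(g\), offsets \(b_n\) on \(\gamma\), a point \(z_*\in\Sigma\) and integers \(q_n\to\infty\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(|k-l|\leq n\), the strands \(\gamma^k\) and \(\gamma^l\) are sorted for \(b_n\) at all their common points, and \(b_{n+1}^k-b_{n+1}^l=b_n^k-b_n^l\) on \(\gamma^k\cap\gamma^l\).
\item For a nonempty open set \(O\subset A\), let \(T(O)\) be the set of \(j\in\Z\) such that \(g^j(z_*)\in\gamma\) and \(-b_n(g^j(z_*))\in O\) for all large \(n\). Then for every \(\varepsilon>0\) there is \(D\) such that, for all large \(m\), at least \((1-\varepsilon)q_m\) of the integers in \([0,q_m)\) are within distance \(D\) of \(T(O)\).
\end{enumerate}
\end{prop}

We prove the proposition in Section \ref{sec:curve}. Part (b) is needed only for the invariant measure.

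Let \(Y\) be the surface obtained by cutting \(\Sigma\) along \(\gamma\) and gluing in the closed band \(\overline A\), each unit vector being attached to the side it points to. Let \(c:Y\to\Sigma\) be the map which collapses the band back onto \(\gamma\). Consider a tuple \((\omega_k)_{|k|\leq N}\) of points of \(Y\) such that \(c(\omega_k)=g^k(z)\) for some \(z\in\Sigma\). If \(z\in\gamma^k\), then \(\omega_k\) is a vector in \(\overline A\), and we set \(\theta_k=g_*^{-k}\omega_k\in L_z\). Write \(\kappa\) for the nearest point projection of \(L_z\) onto its unit interval. We define \(X_N\subset Y^{2N+1}\) as the set of those tuples for which there is \(t\in L_z\) with
\begin{equation}\label{eq:fiber}
\theta_k=\kappa\bigl(t-b_n^k(z)\bigr)\qquad\text{for all \(|k|\leq N\) such that \(z\in\gamma^k\).}
\end{equation}
There is no condition if \(z\) lies on none of these strands. Here \(n\geq2N\), and by Proposition \ref{prop:curve}(a) the choice of \(n\) does not matter.

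Forgetting the two outer coordinates maps \(X_{N+1}\) onto \(X_N\). Let \(X\subset Y^{\Z}\) be the inverse limit. A sequence belongs to \(X\) exactly when it projects to an orbit of \(g\) and every finite set of its coordinates satisfies \eqref{eq:fiber} for large \(n\). So the shift
\[f:X\to X,\qquad f(\omega)_k=\omega_{k+1},\]
is a homeomorphism, and the surjection \(h(\omega)=c(\omega_0)\) satisfies \(hf=gh\).

Theorem \ref{thm:general} is a consequence of three claims.

\begin{claim}\label{claim:surface}
Each \(X_N\) is a closed surface, \(X\) is homeomorphic to \(\Sigma\), and the fibers of \(h\) are points or arcs. The map \(\omega\mapsto\omega_0\) identifies the open set \(U=\{\omega\in X\st\omega_0\in A\}\) with \(A\).
\end{claim}

\begin{claim}\label{claim:mixing}
The map \(f\) is topologically mixing.
\end{claim}

\begin{claim}\label{claim:measure}
The map \(f\) has an ergodic invariant probability measure with full support and no atoms.
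\end{claim}

Assume the claims. The map \(h\) sends periodic points to periodic points, and \(h(U)=\gamma\). So the invariant open set
\[S=\bigcup_{k\in\Z}f^k(U)\]
contains no periodic point. It is dense by Claim \ref{claim:mixing}, and it has full measure by Claim \ref{claim:measure}. By Theorem \ref{thm:moore} we can identify \(X\) with \(\Sigma\) through a homeomorphism close to \(h\), which makes \(h\) homotopic to the identity. By Theorem \ref{thm:ou} we can moreover assume that the measure is the area. This proves Theorem \ref{thm:general}.

For Theorem \ref{thm:torus}, take any torus homeomorphism isotopic to the identity whose rotation set has nonempty interior, for instance the composition of the shears \((x,y)\mapsto(x+\sin2\pi y,y)\) and \((x,y)\mapsto(x,y+\sin2\pi x)\). By \cite[Theorem 1.3]{bhmmw} it is isotopic to a map \(g\) which is pseudo-Anosov relative to a finite set, and by the same theorem the rotation set of \(g\) has nonempty interior. The map \(f\) given by Theorem \ref{thm:general} is isotopic to the identity and has the same rotation set as \(g\).

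We now turn to the claims.

\begin{proof}[Proof of Claim \ref{claim:surface}]
Fix \(N\), consider only the strands with \(|k|\leq N\), and write \(b=b_{2N}\). The map \(X_N\to\Sigma\) is a homeomorphism over the complement of the strands. Let \(z_0\) be a point on some strand, and let \(K\) be the set of indices of the strands through \(z_0\). In rotated coordinates centered at \(z_0\), choose a box \(B=[-\delta,\delta]\times[-2\delta,2\delta]\) which meets only these strands, each in the graph of a function \(\varphi_k:[-\delta,\delta]\to[-\delta,\delta]\). Off \(\gamma^k\), set \(\theta_k=\operatorname{sign}(y-\varphi_k(x))\). The coordinates \((x,y,(\theta_k)_{k\in K})\) identify the part of \(X_N\) over \(B\) with a subset \(E\subset B\times[-1,1]^K\).

We first show that \(E\) is closed. Take a sequence in \(E\), lying over points \((x_i,y_i)\), which converges to \((z,\theta)\). After passing to a subsequence, \(K\) splits into three sets \(K_+\), \(K_0\) and \(K_-\), according to the sign of \(y_i-\varphi_k(x_i)\). If \(z\notin\gamma^k\), then \(\theta_k\) has the required value. If \(z\in\gamma^k\), the set
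\[I_k=\{t\in\R\st\kappa(t-b^k(z))=\theta_k\}\]
is a closed interval, possibly unbounded, which contains \(b^k(z)+\theta_k\). We need these finitely many intervals to have a common point, and for this it is enough that any two of them meet.
\begin{itemize}
\item If \(k,l\in K_0\), take a limit of the parameters \(t\) in \eqref{eq:fiber}, which can be chosen bounded.
\item If \(k,l\in K_+\), both intervals contain all large \(t\).
\item If \(k\in K_+\) and \(l\notin K_+\), then \(\varphi_l(x_i)>\varphi_k(x_i)\). The strands are sorted at \(z\), so \(b^l(z)\geq b^k(z)+2\). Hence \(I_k=[b^k(z)+1,\infty)\) contains \(b^l(z)+\theta_l\in I_l\).
\end{itemize}
The remaining cases are symmetric. So \(E\) is compact.

Now fix \(x\). We can run through the corresponding slice of \(E\) by increasing \(y\) and, each time we reach one or more strands, stopping to let \(t\) run through \(\R\). This is a continuous path along which \(y\) and all the \(\theta_k\) are nondecreasing. Therefore
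\[\Psi(x,y,\theta)=\Bigl(x,\ y+\sum_{k\in K}\theta_k\Bigr)\]
is a continuous bijection, and so a homeomorphism, from \(E\) to a closed rectangle. The points lying over the interior of \(B\) correspond to the interior of the rectangle. Thus \(X_N\) is compact and locally Euclidean.

The fibers of \(X_N\to\Sigma\) and of \(X_{N+1}\to X_N\) are points or subintervals of such slices. Hence \(X_N\) is connected, and by Theorems \ref{thm:moore} and \ref{thm:brown} the space \(X\) is homeomorphic to \(\Sigma\). A fiber \(h^{-1}(z)\) is an inverse limit of continua, so it is a continuum. It is totally ordered by its coordinates, so the continuous function \(\sum2^{-|k|}\theta_k\), with the sum over the strands through \(z\), is injective on it. It is therefore a point or an arc.

Finally, if \(\omega_0\in A\), then \(|\theta_0|<1\), so \(\theta_0\) determines \(t\) in \eqref{eq:fiber} and hence all of \(\omega\). So the surjection \(X\to Y\), which is a closed map, restricts to a homeomorphism \(U\to A\).
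\end{proof}

For the second claim we use that continua in \(X\) are stretched across each other, just as in \(\Sigma\).

\begin{lem}\label{lem:cross}
Let \(C,C'\subset X\) be continua such that each of \(h(C)\) and \(h(C')\) lies in a flat rectangle. If \(h(C)\) is not contained in a vertical segment and \(h(C')\) is not contained in a horizontal segment, then \(f^n(C)\cap C'\neq\emptyset\) for all large \(n\).
\end{lem}

\begin{proof}
We use the standard fact that, for a continuous real function on a continuum, every closed subinterval of the range is the range of a subcontinuum.

Let \(Q\) be a flat rectangle with \(h(C')\) in its interior, and choose \(s_1<s_2\) in the interior of the range of the vertical coordinate on \(h(C')\). Let \(R\supset h(C)\) be a flat rectangle both of whose vertical sides meet \(h(C)\). The rectangles \(g^n(R)\) become arbitrarily long and thin. So for large \(n\), there is a subrectangle \(R_n\) of \(g^n(R)\), of full height, which joins the vertical sides of \(Q\) inside \(\{s_1<s<s_2\}\). Choose a subcontinuum \(C_n\subset f^n(C)\) such that \(h(C_n)\) lies in \(R_n\) and meets both its vertical sides.

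Let \(Q'\) be the rectangle obtained by narrowing \(Q\cap\{s_1\leq s\leq s_2\}\) slightly at its left and right ends. Any continuum sufficiently close to \(h(C_n)\) in the Hausdorff metric contains a continuum in \(Q'\) joining the vertical sides. Any continuum sufficiently close to \(h(C')\) contains a continuum in \(Q'\) joining the horizontal sides. Two such continua intersect. This applies to the images of \(C_n\) and \(C'\) under a homeomorphism close to \(h\), which exists by Theorem \ref{thm:moore}. So \(C_n\) meets \(C'\).
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:mixing}]
By Lemma \ref{lem:cross}, it suffices to show that every nonempty open set \(V\subset X\) contains a continuum whose image under \(h\) is a short increasing arc. We may assume that \(V\) is the preimage of an open set \(V_N\subset X_N\).

Suppose that some point of \(V_N\) does not lie over a strand with \(|k|\leq N\). Then \(V\) contains the preimage under \(h\) of an open set, and hence that of a short increasing arc. The latter is a continuum, since \(h\) has connected fibers.

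Otherwise, consider a vertical segment contained in \(V_N\) in a chart \(\Psi\). On it \(y\) takes finitely many values, so it is constant. Hence some \(\theta_k\) is not constant, and it takes a value in \((-1,1)\). This means that \(f^k(V)\) meets \(U\cong A\), so it contains the image of a section of \(A\) over a short arc of \(\gamma\). The preimage of this arc under \(f^k\) is the required continuum.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:measure}]
Let \(\omega^{(n)}\in Y^\Z\) be the sequence lying over the orbit of \(z_*\) with \(\theta_k=\kappa(-b_n^k(z_*))\) whenever \(z_*\in\gamma^k\). For \(n\geq2N\) its central coordinates form a point of \(X_N\), so the \(\omega^{(n)}\) accumulate on a point \(\omega\in X\). Let \(\mu\) be a weak limit of a subsequence of the measures
\[\frac1{q_m}\sum_{0\leq j<q_m}\delta_{f^j(\omega)}.\]
It is an invariant probability measure.

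Let \(O\) be a nonempty open set with compact closure in \(A\cong U\). For \(j\in T(O)\) we have \(\omega^{(n)}_j\in O\) for large \(n\), and so \(f^j(\omega)\in\overline O\). With \(\varepsilon\) and \(D\) as in Proposition \ref{prop:curve}(b), the closed set \(\bigcup_{|i|\leq D}f^i(\overline O)\) then has measure at least \(1-\varepsilon\). So the orbit of \(\overline O\) has full measure.

Letting \(O\) vary in a countable basis, we see that almost every ergodic component of \(\mu\) gives positive mass to all nonempty open subsets of \(U\). Such a component has full support, by Claim \ref{claim:mixing}. It has no atoms, because an ergodic measure with an atom is carried by a finite orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:big}]
Take \(\Sigma\) of the given genus, and let \(S\) be as above. Suppose that \(h\) is not constant on some component of \(X\ssm S\). This component contains a continuum whose image lies in a flat rectangle and is not a point. Apply Lemma \ref{lem:cross}, in one order or the other, to this continuum and a short arc of the core of \(U\). We find that the component meets \(S\), which is absurd.

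So every component of \(X\ssm S\) lies in a fiber of \(h\), and is a point or an arc. There are infinitely many components, since \(X\ssm S\) contains the fiber over every periodic point of \(g\). Collapsing them and using Theorem \ref{thm:moore}, we see that \(S\) is homeomorphic to the complement in \(\Sigma\) of an infinite, compact, totally disconnected set. Thus \(S\) is a surface of infinite type with the same genus as \(\Sigma\).

It remains to show that \(f|_S\) acts hyperbolically on \(\NC(S)\). Note that \(h(S)\subset\Sigma\ssm P\). If \(\alpha\subset S\) is a nonseparating simple closed curve, then \(h(\alpha)\) is homotopic in \(\Sigma\ssm P\) to \(h'(\alpha)\), for every homeomorphism \(h'\) close enough to \(h\). So \(\alpha\mapsto h(\alpha)\) defines a map from \(\NC(S)\) to the curve graph of \(\Sigma\ssm P\) which does not increase intersection numbers. This map is Lipschitz and intertwines \(f\) with \(g\). Since pseudo-Anosov maps act hyperbolically on the curve graph \cite{mm}, the action of \(f\) on \(\NC(S)\) is hyperbolic.
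\end{proof}

\section{Proof of Proposition \ref{prop:curve}}\label{sec:curve}
The curve will be a limit of polygons. Each polygon passes through a periodic orbit, which it abandons at the next step for a longer one. These orbits are responsible for part (b).

\subsection{Polygons and refinements}
A \emph{segment} \(e\) is the diagonal of positive slope of a flat rectangle \(R_e\). The map \(g\) multiplies slopes by \(\lambda^{-2}\), and two segments of different slopes meet in a finite set. A \emph{polygon} is an increasing simple closed curve \(\gamma\) subdivided into finitely many segments. Unless we specify a strand, \emph{edges} and \emph{vertices} are those of all the strands of \(\gamma\), regarded as subsets of \(\Sigma\). They form finitely many \(g\)-orbits, and \(g\) acts freely on the set of edges. A \emph{crossing} of two strands is a point which is interior to two different edges, one from each strand.

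A \emph{refinement} of \(\gamma\) replaces every edge \(e\) by an increasing polygonal arc \(e^*\subset R_e\) with the same endpoints, in such a way that \(g(e)^*=g(e^*)\). The interior vertices of the arcs \(e^*\) are called \emph{new}. Vertical projection in \(R_e\) identifies \(e^*\) with \(e\), and the bundle \(L\) along \(e^*\) with \(L\) along \(e\). These identifications commute with \(g\) and are compatible with repeated refinement. We use them to identify the bands, and to compare the offsets, of a polygon and its refinements.

An offset \(b'\) on a refinement \emph{follows} an offset \(b\) on \(\gamma\) if there are continuous sections \(a_e\) of \(L\) along the edges, vanishing at the endpoints and with \(a_{g(e)}=g_*a_e\), such that \(b'=b+a_e\) on every edge \(e\) of \(\gamma\) itself. In this case the offsets at old vertices do not change, and neither does the difference between the offsets of two strands along a common edge.

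A \emph{lens} of an edge \(e\) is a closed convex quadrilateral in \(R_e\) having \(e\) as a diagonal. We always choose lenses equivariantly. A refinement \emph{fits} in a system of lenses if each \(e^*\), minus its endpoints, lies in the interior of the lens of \(e\). The expressions \emph{sufficiently fine} and \emph{arbitrarily fine} refer to fitting in thin lenses. We will use two observations.
\begin{itemize}
\item If a refinement fits in a system of lenses, then its edges have lenses contained in the given ones.
\item If finitely many edges meet only at common endpoints, the same holds for thin enough lenses. In particular, a sufficiently fine refinement of a polygon is a polygon.
\end{itemize}

A polygon with an offset is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item any two edges are equal or have different slopes;
\item no vertex is periodic or lies in the interior of an edge;
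\item any two strands are sorted at each common vertex;
\item a distinguished \emph{marked edge} \(\sigma\) contains exactly one periodic point, the \emph{marked point} \(p\), and the edges outside the orbit of \(\sigma\) contain none.
\end{enumerate}
Two strands of an admissible polygon meet only in common edges, common vertices and finitely many crossings. The next lemma restores admissibility after a modification.

\begin{lem}\label{lem:generic}
Let \((\gamma,b)\) satisfy \textup{(A3)} and have no periodic vertex. Let \(\gamma'\) be a sufficiently fine refinement, and \(p'\) a periodic point interior to an edge \(\tau\) of \(\gamma'\) or of one of its strands. Suppose that no new vertex is periodic or equal to an old vertex, and that all strands having a given new vertex as a vertex share an edge which ends there.

Then there are an arbitrarily fine refinement \(\gamma''\) of \(\gamma'\) and an offset \(b''\) following \(b\) such that \((\gamma'',b'')\) is admissible, with marked point \(p'\) and marked edge contained in \(\tau^*\). For one old edge \(e\) in each orbit, the section \(a_e\) can be prescribed at the periodic points of the arc replacing \(e\). Moreover, each edge of \(\gamma''\) has at most \(2/3\) of the width and of the height of the edge of \(\gamma'\) it comes from.
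\end{lem}

\begin{proof}
The periodic points and the vertices form a countable set. Choose a short segment \(\ell\), with \(p'\) in its interior, which meets this set only in \(p'\). Choose a subsegment \(\sigma\) around \(p'\) whose endpoints lie on no \(g^k(\ell)\) with \(k\neq0\). Replace \(\tau\) by the arc with three edges whose middle edge is \(\sigma\), extend equivariantly, and declare the iterates of \(\sigma\) \emph{final}.

Treat the other orbits of edges one at a time. Replace a representative \([w,w']\) by \([w,v]\cup[v,w']\), with \(v\) close to the midpoint, and declare the iterates of these two segments final. We require that:
\begin{itemize}
\item \(v\) lies on no edge that was already final;
\item apart from \(w\) and \(w'\), the two segments contain no periodic point, no earlier vertex and no point \(g^k(v)\) with \(k\neq0\);
\item modulo powers of \(\lambda^2\), their slopes differ from each other and from those of the edges that were already final.
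\end{itemize}
Almost every \(v\) will do. Indeed, each of these countably many conditions either excludes countably many lines, or excludes countably many points on almost every line through \(w\) or \(w'\). For the condition on \(g^k(v)\), this is because a segment meets its image under \(g^k\) in a finite set. The resulting polygon \(\gamma''\) satisfies (A1), (A2) and (A4), as well as the bound on sizes.

We now choose the offset. An old vertex lies on finitely many strands, since it is not periodic, and they are the strands which had it as a vertex before. Their offsets there will not change, and a sufficiently fine refinement does not change their relative position. So (A3) persists at old vertices.

Choose one vertex \(v\) in each of the other orbits, and let \(e_1,\dots,e_d\) be the old edges whose replacements contain \(v\). These replacements agree on one side of \(v\). This is the hypothesis if \(v\) is a vertex of \(\gamma'\) or of one of its strands, and otherwise they agree on both sides. In rotated coordinates, number them from bottom to top on the other side, breaking ties arbitrarily, and set
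\[a_{e_i}(v)=iM,\qquad\text{where } M=2+2\max|b|.\]
Then all strands through \(v\) are sorted at \(v\). Since \(v\) is not periodic, the pairs \((e_i,v)\) lie in different \(g\)-orbits, so these values are compatible with equivariance. On one old edge in each orbit we have now specified \(a_e\) at finitely many points. None of them corresponds to a periodic point of the replacing arc, and there are finitely many of those. So we can add the prescribed values, interpolate, and extend equivariantly.
\end{proof}

\subsection{Two modifications}
Given an admissible polygon, we call \(k\in\Z\) a \emph{visit} if \(g^k(\sigma)\) is an edge of \(\gamma\) itself. There are finitely many visits. The \emph{position} of the visit \(k\) is the vector \(-b(g^k(p))\). The first modification moves the marked point.

\begin{lem}\label{lem:move}
Let \((\gamma,b)\) be admissible and let \(q\) be a positive period of its marked point \(p\). Let \(J\) be a neighborhood of \(p\) in \(\sigma\), let \(O\subset A\) be open and nonempty, and let \(N\geq1\) and \(\varepsilon>0\). Then there are an arbitrarily fine admissible refinement \((\gamma',b')\), with \(b'\) following \(b\) and with marked point \(p'\in\sigma'\), and an integer \(r\geq1\), such that:
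\begin{enumerate}
\item the least period \(q'\) of \(p'\) is a positive period, \(q'>N\), and \((1-\varepsilon)q'\leq rq\leq q'\);
\item for \(0\leq j<r\), the segment \(g^{jq}(\sigma')\) is an edge of \(\sigma^*\) which projects into \(J\), and \(a_\sigma\) vanishes at \(g^{jq}(p')\);
\item some visit of \((\gamma',b')\) has its position in \(O\);
\item for \(|k|\leq N\), no crossing of \(\gamma'\) and \((\gamma')^k\) is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a short segment \(J_1\), without periodic points, in the interior of an edge \(e\) of \(\gamma\), such that \(O\) contains a vector over every point of \(J_1\). Shrink \(J\) to a short segment around \(p\). We can assume that \(R_J\) and \(R_{J_1}\) lie in the interiors of the given lenses, and that \(g^i(J)\cap J_1=\emptyset\) if \(e=g^i(\sigma)\). We can also assume that the four endpoints are not periodic and lie in different orbits, which contain no vertex. Let \(D\) be a bound for \(|i|\) over all \(i\) such that \(g^i(\sigma)\) or \(g^i(e)\) is an edge of \(\gamma\).

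Apply Lemma \ref{lem:closing} with \(V=R_J\) and \(W\) the interior of \(R_{J_1}\). Take \(m\) with \(mq>N+2D\), and then \(r\) so large that (1) holds. Let \(\tau\) be a very short segment around \(p'\), whose endpoints are not periodic and lie in two further orbits without vertices. Replace \(J\) by the polygonal arc which runs through
\[g^{(r-1)q}(\tau),\ \dots,\ g^q(\tau),\ \tau,\]
joining these segments to each other and to the endpoints of \(J\) by straight segments. In the same way, replace \(J_1\) by an arc through \(g^{(r+m)q}(\tau)\). By Lemma \ref{lem:closing}, both arcs are increasing if \(\tau\) is short enough. Extend equivariantly.

All strands having an endpoint of \(\tau\) as a vertex contain \(\tau\), and all strands having an endpoint of \(J\) or \(J_1\) as a vertex coincide near it. So Lemma \ref{lem:generic} applies. We prescribe the value zero at the points \(g^{jq}(p')\), for \(0\leq j<r\). At \(g^{(r+m)q}(p')\) we prescribe a value which puts the position of the visit \((r+m)q\) in \(O\). This gives (2) and (3).

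All visits of the new polygon lie in \([-D,(r+m)q+D]\). A periodic crossing of \(\gamma'\) and \((\gamma')^k\) lies on two different edges \(g^i(\sigma')\) and \(g^{j-k}(\sigma')\), where \(i\) and \(j\) are visits, and it equals both \(g^i(p')\) and \(g^{j-k}(p')\). So \(i-j+k\) is a nonzero multiple of \(q'\), and
\[|k|\geq q'-|i-j|\geq mq-2D>N.\qedhere\]
\end{proof}

The second modification turns crossings into common edges.

\begin{lem}\label{lem:uncross}
Let \((\gamma,b)\) be admissible, and suppose that for \(|k|\leq N\) no crossing of \(\gamma\) and \(\gamma^k\) is periodic. Then there is an arbitrarily fine admissible refinement \((\gamma',b')\), with \(b'\) following \(b\), such that \(\gamma'\) and \((\gamma')^k\) have no crossing for \(|k|\leq N\). It has the same marked point \(p\), its marked edge lies in \(\sigma^*\), and \(a_\sigma(p)=0\).
\end{lem}

\begin{proof}
Consider the finitely many pairs \((e,z)\), where \(z\) is a crossing of \(\gamma\) and \(\gamma^k\) for some \(|k|\leq N\), and \(e\) is one of the two edges involved. Let \(\mathcal Z\) be the union of their \(g\)-orbits. Choose one point \(z\) in each orbit of points occurring in \(\mathcal Z\). As \(z\) is not periodic, there are finitely many edges \(e_1,\dots,e_d\) with \((e_i,z)\in\mathcal Z\). In rotated coordinates centered at \(z\) they are the lines \(y=c_ix\), with distinct \(c_i\in(-1,1)\).

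Let \(0<\delta'<\delta\). Let \(\psi\) be the continuous function which vanishes on \([-\delta',\delta']\), equals \(x\) for \(|x|\geq\delta\), and is affine on the two remaining intervals. Near \(z\), replace \(e_i\) by the graph of \(c_i\psi\). If \(\delta'/\delta\) is small, these graphs are increasing. They share their middle edge and are otherwise disjoint near \(z\). Now slide the two common vertices slightly along the \(x\)-axis, and the other new vertices slightly along the \(e_i\). This keeps the properties just listed. It allows us to assume that the new vertices, for all chosen \(z\), are not periodic and lie in different orbits, which contain no old vertex. Extend equivariantly. Each edge occurs in finitely many pairs of \(\mathcal Z\), so for small \(\delta\) the modifications along an edge are disjoint and avoid its periodic point, if it has one. We get an arbitrarily fine refinement.

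Let \(|k|\leq N\). The strands \(\gamma\) and \(\gamma^k\) were changed only near finitely many points, none of which is a vertex. If such a point lies on only one of them, no intersection is created near it. If it lies on a common edge, both were changed in the same way. Otherwise it is a crossing, and near it the two strands now meet exactly in a common edge. So the edges of the two new strands are equal or meet only at common endpoints, and this remains true after a sufficiently fine refinement. We conclude with Lemma \ref{lem:generic}, applied to \(p\) and the edge of \(\sigma^*\) containing it, prescribing the value zero at \(p\).
\end{proof}

Note that this modification keeps every visit and its position.

\subsection{The limit curve}
By Masur's theorem there is a simple closed straight line of positive slope in \(\Sigma\ssm P\). Perturb it to a polygon which has a periodic point in the interior of an edge, and whose vertices are not periodic and lie in different orbits. With the zero offset, (A3) holds trivially. Lemma \ref{lem:generic}, applied to the trivial refinement, gives an admissible polygon \((\gamma_0,b_0)\) with marked point \(p_0\in\sigma_0\). Let \(q_0\) be a positive period of \(p_0\), and let \(O_1,O_2,\dots\) be a basis of nonempty open sets of its band. Choose lenses such that those of the edges of \(\gamma_0\) meet only at common endpoints.

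Suppose that \((\gamma_n,b_n)\), \(p_n\in\sigma_n\), \(q_n\) and the lenses of stage \(n\) have been constructed. Choose a neighborhood \(J_n\) of \(p_n\) in \(\sigma_n\) so small that
\begin{equation}\label{eq:visits}
-b_n(g^k(J_n))\subset O_i\quad\text{whenever \(i\leq n\) and \(k\) is a visit with position in \(O_i\).}
\end{equation}
Apply Lemma \ref{lem:move} with \(J_n\), \(O_{n+1}\), \(N=n+1\) and \(\varepsilon=2^{-n-1}\), and then Lemma \ref{lem:uncross}, so that the result fits in the lenses of stage \(n\). This gives \((\gamma_{n+1},b_{n+1})\), its marked point \(p_{n+1}\in\sigma_{n+1}\) of least period \(q_{n+1}>n+1\), and an integer \(r_n\) with
\[(1-2^{-n-1})\,q_{n+1}\leq r_nq_n\leq q_{n+1}.\]
Choose the new lenses inside the old ones, and so thin that:
\begin{enumerate}[label=(L\arabic*)]
\item for \(|k|\leq n+1\), the lenses of two different edges of \(\gamma_{n+1}\cup\gamma_{n+1}^k\) meet only at common endpoints;
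\item they contain no periodic point of period at most \(n+1\).
\end{enumerate}

Let \(e\) be an edge at some stage. Its successive refinements are graphs of increasing functions in \(R_e\). Each of them contains the vertices of the previous ones, and the sizes of their edges tend to zero. So they converge uniformly to the graph \(e^\infty\) of a continuous strictly increasing function, which lies in the lens of \(e\). Let \(\gamma\) be the union of the arcs \(e^\infty\) over the edges of \(\gamma_n\); it does not depend on \(n\). It is an increasing closed curve, it is simple by (L1), and it contains no periodic point by (L2). Vertical projection identifies it with every \(\gamma_n\), so the \(b_n\) are offsets on \(\gamma\), and the \(O_i\) form a basis of its band \(A\).

\begin{proof}[Proof of part \textup{(a)}]
Let \(|k-l|\leq n\). By (L1) and equivariance, \(\gamma^k\cap\gamma^l\) consists of the common vertices of \(\gamma_n^k\) and \(\gamma_n^l\), and of the arcs \(e^\infty\) for their common edges \(e\). Near an interior point of such an arc the strands coincide. Near a common vertex, the lenses keep them in the same relative position as at stage \(n\), so they are sorted by (A3). Finally \(b_{n+1}\) follows \(b_n\), so the difference of the two offsets on \(\gamma^k\cap\gamma^l\) is the same for both.
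\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
By Lemma \ref{lem:move}(2) with \(j=0\), the arcs \(\sigma_n^\infty\) are nested. Let \(z_*\) be their common point. For every \(n\), it projects to a point of \(J_n\).

Let \(i\leq n\), and let \(k\) be a visit at stage \(n\) with position in \(O_i\). By Lemma \ref{lem:move}(2) and \eqref{eq:visits}, each \(k+jq_n\) with \(0\leq j<r_n\) is a visit at stage \(n+1\) with position in \(O_i\). In particular \(k\) remains such a visit at all later stages. Hence \(g^k(z_*)\in\gamma\), and \(k\in T(O_i)\) by \eqref{eq:visits}.

Now let \(O\) and \(\varepsilon\) be given. Choose \(O_i\subset O\) and \(n\geq i\) with \(2^{-n}\leq\varepsilon\). By Lemma \ref{lem:move}(3) there is a visit \(k\) with position in \(O_i\) at stage \(i\), and hence at stage \(n\). For \(m>n\), induction gives \(k+a\in T(O)\) for every sum
\[a=\sum_{n\leq l<m}j_lq_l,\qquad0\leq j_l<r_l.\]
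Since \(r_lq_l\leq q_{l+1}\), the intervals \([a,a+q_n)\) are disjoint and contained in \([0,q_m)\). Their total length is
\[q_n\prod_{n\leq l<m}r_l=q_m\prod_{n\leq l<m}\frac{r_lq_l}{q_{l+1}}\geq(1-2^{-n})\,q_m.\]
Every integer in one of these intervals is within distance \(D=|k|+q_n\) of \(T(O)\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{az} S. Addas-Zanata. Area-preserving diffeomorphisms of the torus whose rotation sets have non-empty interiors. \emph{Ergodic Theory Dynam. Systems}, 35:1--33, 2015.

\bibitem{bm} M. Barge and J. Martin. The construction of global attractors. \emph{Proc. Amer. Math. Soc.}, 110:523--525, 1990.

\bibitem{bcl} F. B\'eguin, S. Crovisier, and F. Le Roux. Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 40:251--308, 2007.

\bibitem{bhmmw} J. Bowden, S. Hensel, K. Mann, E. Militon, and R. Webb. Rotation sets and actions on curves. \emph{Adv. Math.}, 408:108579, 2022.

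\bibitem{brown} M. Brown. Some applications of an approximation theorem for inverse limits. \emph{Proc. Amer. Math. Soc.}, 11:478--483, 1960.

\bibitem{daverman} R. J. Daverman. \emph{Decompositions of manifolds}. Academic Press, 1986.

\bibitem{fh} F. Fanoni and S. Hensel. A big mapping class acting parabolically on the nonseparating curve graph. arXiv:2409.05647.

\bibitem{flp} A. Fathi, F. Laudenbach, and V. Po\'enaru. \emph{Travaux de Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.

\bibitem{franks} J. Franks. Realizing rotation vectors for torus homeomorphisms. \emph{Trans. Amer. Math. Soc.}, 311:107--115, 1989.

\bibitem{gt} A. Garc\'ia-Sassi and F. A. Tal. Fully chaotic conservative models for some torus homeomorphisms. arXiv:2404.02341.

\bibitem{gt2} A. Garc\'ia-Sassi and F. A. Tal. Essential factors for surface homeomorphisms. arXiv:2610.16743.

\bibitem{gikn} A. Gorodetski, Yu. Ilyashenko, V. Kleptsyn, and M. Nalsky. Nonremovable zero Lyapunov exponents. \emph{Funct. Anal. Appl.}, 39:21--30, 2005.

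\bibitem{kt} A. Koropecki and F. A. Tal. Strictly toral dynamics. \emph{Invent. Math.}, 196:339--381, 2014.

\bibitem{lm} J. Llibre and R. S. MacKay. Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity. \emph{Ergodic Theory Dynam. Systems}, 11:115--128, 1991.

\bibitem{masur} H. Masur. Closed trajectories for quadratic differentials with an application to billiards. \emph{Duke Math. J.}, 53:307--314, 1986.

\bibitem{mm} H. Masur and Y. Minsky. Geometry of the complex of curves I: hyperbolicity. \emph{Invent. Math.}, 138:103--149, 1999.

\bibitem{mz} M. Misiurewicz and K. Ziemian. Rotation sets for maps of tori. \emph{J. London Math. Soc. (2)}, 40:490--506, 1989.

\bibitem{ou} J. C. Oxtoby and S. M. Ulam. Measure-preserving homeomorphisms and metrical transitivity. \emph{Ann. of Math. (2)}, 42:874--920, 1941.

\bibitem{rees} M. Rees. A minimal positive entropy homeomorphism of the 2-torus. \emph{J. London Math. Soc. (2)}, 23:537--550, 1981.

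\end{thebibliography}

\end{document}
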